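# Blocking Sets and Kernels for Vertex Cover in Dense Graph Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal C$ be a graph class closed under disjoint union. Hols, Kratsch, and Pieterse showed that Vertex Cover parameterized by a modulator to $\mathcal C$ can have a polynomial kernel only if minimal blocking sets in $\mathcal C$ have bounded size, unless $\mathsf{NP\subseteq coNP/poly}$. The converse is known for minor-closed classes, through a structure theorem, and is open for hereditary classes.

We prove the converse for all hereditary classes of bounded linear clique-width, and more generally whenever the split-prime members have bounded linear clique-width. We also prove it for hereditary classes of bounded split-matching-width. This yields a kernelization dichotomy for these families, which contain many dense classes. For every hereditary class of bounded clique-width, we show that bounded minimal blocking set size gives a kernel of quasi-polynomial size. All kernels are deterministic, and none needs a description of the graphs that have small minimal blocking sets.

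## 1 Introduction

Vertex Cover asks whether at most $k$ vertices of a graph $G$ can meet all its edges. Much of the work on its kernelization concerns the distance to a fixed class $\mathcal C$. An instance is then a triple $(G,k,X)$ with $G-X\in\mathcal C$, and the parameter is the size of the *modulator* $X$. Polynomial kernels exist for forests [10], graphs of bounded treedepth [3], and bipartite graphs [12]; the matroid tools behind the last result were recently derandomized [11]. The central question is which classes $\mathcal C$ allow a polynomial kernel.

A *blocking set* of a graph is a vertex set that lies in no minimum vertex cover. Let $\beta_{\mathcal C}$ be the supremum of the sizes of inclusion-minimal blocking sets in graphs of $\mathcal C$. Hols, Kratsch, and Pieterse [8] proved that $\beta_{\mathcal C}<\infty$ is necessary for a polynomial kernel when $\mathcal C$ is closed under disjoint union. They also gave a non-hereditary class for which it is not sufficient. For hereditary classes with $\beta_{\mathcal C}<\infty$ on which Vertex Cover is tractable, they reduced the *number* of components of $G-X$ to a polynomial in $|X|$. This leaves the problem of shrinking the components themselves.

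Bougeret, Jansen, and Sau [2] solved that problem for minor-closed classes. They showed that $\beta_{\mathcal C}<\infty$ is then equivalent to bounded bridge-depth, and built their kernel on this structure. Beyond minor-closed classes a dichotomy has been out of reach; see [1], and see [7] for a recent account of blocking sets.

### 1.1 Blocking sets and kernels in dense classes

Our first result is a dichotomy for two families of hereditary classes. A *split* is a vertex set $A$ such that all vertices of $A$ with a neighbor outside $A$ have the same neighbors outside $A$. A connected graph is *prime* if it has no split with at least two vertices on each side. The *split-matching-width* of Sæther and Telle [14] is bounded when a graph has a branch decomposition in which every cut is a split or has no large matching.

**Theorem 1.** *Let $\mathcal C$ be a hereditary class that is closed under disjoint union. Suppose that*

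- *(a) the prime graphs in $\mathcal C$ have bounded linear clique-width, or*
- *(b) $\mathcal C$ has bounded split-matching-width.*

*If $\beta_{\mathcal C}<\infty$, then Vertex Cover parameterized by a modulator to $\mathcal C$ has a polynomial kernel. Otherwise it has none, unless $\mathsf{NP\subseteq coNP/poly}$.*

Condition (a) holds for all classes of bounded linear clique-width and all classes of distance-hereditary graphs. Condition (b) holds for bounded treewidth, so it includes every positive case of [2].

For a concrete example, replace each vertex of an odd cycle by an independent set, and close the resulting class under induced subgraphs and disjoint union. Every independent set misses one of any two adjacent parts, and deleting either part leaves a bipartite graph. Since minimal blocking sets of bipartite graphs have size at most two, $\beta_{\mathcal C}\le4$. Theorem 1 gives a polynomial kernel, although both the treewidth and the elimination distance to bipartite graphs are unbounded.

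Our second result covers every class of bounded clique-width, with a weaker size bound.

**Theorem 2.** *Let $\mathcal C$ be a hereditary class of bounded clique-width with $\beta_{\mathcal C}<\infty$. Then Vertex Cover parameterized by a modulator $X$ to $\mathcal C$ has a kernel of size $|X|^{O(\log|X|)}$.*

Superpolynomial lower bounds in this area usually come from CNF-SAT parameterized by the number of variables [7]. By Theorem 2, no polynomial-parameter transformation from that problem exists for these classes, unless it has a compression of quasi-polynomial size.

We do not obtain a polynomial bound for general clique-width, and we do not settle the question for arbitrary hereditary classes.

### 1.2 How bounded blocking set size is used

Both kernels repeatedly find a vertex of $G-X$ whose edges to $X$ can be deleted. Across a small separator, one partial solution can be exchanged for another at bounded cost. Across a dense cut the cost is unbounded, so a different exchange argument is needed.

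We use the following consequence of heredity. To show that some large independent set avoids a set $Z$, it suffices to find many large independent sets that meet $Z$ in pairwise disjoint places. Exchanges may therefore make mistakes, provided that the mistakes can be moved around.

Section 3 applies this along long paths of a decomposition tree, using Simon's factorization theorem [15]. Section 4 shows that the influence of $X$ decreases geometrically along suitably chosen nested subtrees. Under the hypotheses of Theorem 1 it vanishes after a constant number of steps.

Testing only small subsets of $X$ is the idea of *chunks* of Jansen and Bodlaender [10], which [2, 3, 8] combine with bounds on minimal blocking sets. Dynamic programming over neighborhood classes is standard; see [4].

## 2 Preliminaries

**Graphs and blocking sets.** We work with independent sets and write $\alpha(F)$ for the independence number of a graph $F$. For a set $Z$, let
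$$\operatorname{loss}_F(Z)=\alpha(F)-\alpha(F-Z),$$
ignoring elements of $Z$ outside $F$. This function is monotone, and adding one vertex increases it by at most one. We say that $Z$ *blocks* $F$ if $\operatorname{loss}_F(Z)\ge1$. This agrees with the definition above. We abbreviate $Z\cup\{v\}$ and $Z\setminus\{v\}$ by $Z+v$ and $Z-v$.

**Kernels.** A kernel of size $g$ is a polynomial-time algorithm that maps an instance with parameter $\ell$ to an equivalent instance of size at most $g(\ell)$.

**States.** Let $H$ be a graph and $A\subseteq V(H)$. Two vertices of $A$ are *$A$-equivalent* if they have the same neighbors outside $A$. A *state* of $A$ is a union of equivalence classes. If $A\subseteq B$, then $A$-equivalent vertices are $B$-equivalent, so a state of $B$ meets $A$ in a state of $A$.

Let $\sigma_A(I)$ be the smallest state of $A$ containing $I\cap A$. If $I$ is independent, no vertex of $\sigma_A(I)$ has a neighbor in $I\setminus A$. This gives the basic exchange.

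**Observation 3.** *If $I$ and $J\subseteq\sigma_A(I)$ are independent, then so is $(I\setminus A)\cup J$.*

For $A\subseteq B$ and states $\sigma$ of $A$ and $\tau$ of $B$, put
$$\alpha_Z^{A,B}(\sigma,\tau)=\alpha\big(H[\tau]-A-N_H(\sigma)-Z\big)$$
if $\sigma\subseteq\tau$, and $-\infty$ otherwise. This depends on $Z$ only through $Z\cap(B\setminus A)$. For $A\subseteq B\subseteq C$ we have
$$\alpha_Z^{A,C}(\sigma,\tau)=\max_{\mu}\Big(\alpha_Z^{A,B}(\sigma,\mu)+\alpha_Z^{B,C}(\mu,\tau)\Big),\tag{1}$$
where $\mu$ ranges over the states of $B$. For "$\ge$", take the union of the two independent sets. For "$\le$", take an optimal set $I$ for the left side and let $\mu=\sigma_B(\sigma\cup I)$.

**Layouts.** A *layout* of $H$ is a rooted binary tree whose leaves are the vertices of $H$. For a node $t$, let $V_t$ be the set of leaves below it. The layout has *width* at most $w$ if every $V_t$ has at most $w$ equivalence classes.

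If $t$ has children $t_1,t_2$ and $\tau$ is a state of $V_t$, then
$$\alpha(H[\tau]-Z)=\max\big(\alpha(H[\sigma_1]-Z)+\alpha(H[\sigma_2]-Z)\big).\tag{2}$$
The maximum is over states $\sigma_i\subseteq\tau$ of $V_{t_i}$ with no edge between $\sigma_1$ and $\sigma_2$. Hence, given a layout of bounded width, maximum independent sets of induced subgraphs can be computed in polynomial time.

A node $t$ is *narrow* if the edges leaving $V_t$ can be covered by $w$ vertices. It is *simple* if it is narrow or $V_t$ is a split. Leaves are simple. A layout is *tame* if every inner node has a simple child.

**Proposition 4.** *For a class of bounded clique-width, layouts of bounded width can be computed in polynomial time. For a hereditary class satisfying (a) or (b), they can be chosen tame.*

*Proof.* Unions of components are splits, so it suffices to treat connected graphs. Oum and Seymour [13] compute rank-decompositions of bounded width for graphs of bounded clique-width. A cut of rank $r$ has at most $2^r$ equivalence classes. This proves the first claim.

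For (b), Sæther and Telle [14] compute in polynomial time a branch decomposition in which every cut is a split or has matching number at most a constant $r$. By Kőnig's theorem, a cut of the second kind has a vertex cover of size at most $r$. It therefore has at most $2^r+r$ equivalence classes.

For (a), compute a split decomposition of $H$ into prime graphs [5]. This is a tree whose nodes are prime graphs $P$, each isomorphic to an induced subgraph of $H$. The vertices $p$ of $P$ correspond to splits $U_p$ that partition $V(H)$. There are sets $F_p\subseteq U_p$ such that the edges between $U_p$ and $U_q$ are all pairs in $F_p\times F_q$ if $pq\in E(P)$, and there are none otherwise.

Root this tree. Bounded linear clique-width implies bounded linear rank-width [6]. By [9], we can thus order each $V(P)$ in polynomial time so that all prefixes have bounded cut rank. Omit the vertex corresponding to the parent side, if there is one, and join the recursively built layouts of the other sets $U_p$ one at a time in this order.

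Omitting one vertex at most doubles the number of classes of a prefix. The vertices outside the sets $F_p$ add at most one class. Every new inner node has a child whose vertex set is a split $U_p$. ∎

**Standing assumptions.** In Sections 3 and 4, $\mathcal C$ is hereditary with $\beta_{\mathcal C}\le d$, where $d\ge1$. We fix an instance $(G,k,X)$ with $\ell=|X|\ge2$, and a layout of $H=G-X$ of width at most $w$. Put $s=2^w$ and $\operatorname{loss}=\operatorname{loss}_H$. The numbers $d$ and $w$ are constants. For $Y\subseteq X$, let $N(Y)$ be its set of neighbors in $H$. The vertices of $N(X)$ are called *terminals*.

## 3 Irrelevant terminals along a path

We first derive the consequences of bounded blocking set size that we need and state the reduction rule. We then apply the rule to long paths of the layout.

### 3.1 Small certificates for the loss

Every induced subgraph $F$ of $H$ belongs to $\mathcal C$. If $N(Y)$ blocks $F$, then it contains a blocking set of size at most $d$. This proves the next observation.

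**Observation 5.** *If $N(Y)$ blocks an induced subgraph $F$ of $H$, then so does $N(Q)$ for some $Q\subseteq Y$ with $|Q|\le d$.*

**Lemma 6.** *Let $F$ be an induced subgraph of $H$, let $Z_0\subseteq Z$, and let $g$ be an integer with $0\le g\le\operatorname{loss}_F(Z)-\operatorname{loss}_F(Z_0)$. In polynomial time one can find $Z^*\subseteq (Z\setminus Z_0)\cap V(F)$ with $|Z^*|\le dg$ and $\operatorname{loss}_F(Z_0\cup Z^*)=\operatorname{loss}_F(Z_0)+g$.*

*Proof.* Start with $Z^*=\emptyset$. As long as the loss is too small, $Z$ blocks $F-Z_0-Z^*$. Add to $Z^*$ a minimal blocking set of this graph that is contained in $Z$. It has at most $d$ vertices and, being minimal, raises the loss by exactly one. ∎

**Lemma 7.** *Let $Z,U\subseteq V(H)$, and let $U_1,\dots,U_m$ be disjoint subsets of $U$. Then*
$$\sum_{i=1}^m\big(\operatorname{loss}(Z)-\operatorname{loss}(Z\setminus U_i)\big)\le d\,\big(\operatorname{loss}(Z)-\operatorname{loss}(Z\setminus U)\big).$$

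*Proof.* Apply Lemma 6 with $Z_0=Z\setminus U$ and $g=\operatorname{loss}(Z)-\operatorname{loss}(Z_0)$. Then
$$\operatorname{loss}(Z\setminus U_i)\ge\operatorname{loss}\big(Z_0\cup(Z^*\setminus U_i)\big)\ge\operatorname{loss}(Z)-|Z^*\cap U_i|.$$
Sum over $i$ and use $|Z^*|\le dg$. ∎

A terminal $v$ is *irrelevant* if $\operatorname{loss}(N(Y))=\operatorname{loss}(N(Y)-v)$ for every $Y\subseteq X$ with $\operatorname{loss}(N(Y)-v)\le\ell$.

**Reduction Rule 1.** If $v$ is an irrelevant terminal, delete all edges between $v$ and $X$.

To see that the rule is safe, note that
$$\alpha(G)=\alpha(H)+\max\big\{|Y|-\operatorname{loss}(N(Y)) : Y\subseteq X\text{ independent}\big\}.\tag{3}$$
Deleting edges cannot decrease $\alpha(G)$. Conversely, let $Y$ attain the maximum after the deletion. It is at least as good as $\emptyset$, so its loss is at most $\ell$. Hence it had the same loss before. The rule changes neither $H$ nor its layout.

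### 3.2 Bounding the number of forks on a path

A node of the layout is a *fork* if both of its children have a terminal below them.

We use the following consequence of Simon's theorem that factorization forests over a finite semigroup $\mathbb S$ have height at most $9|\mathbb S|$ [15]. For $n\ge2$, every word over $\mathbb S$ of length greater than $n^{9|\mathbb S|}$ has $n$ consecutive nonempty factors whose products all equal one idempotent.

**Lemma 8.** *There is a number $D=\ell^{O(1)}$ with the following property. If some root-to-leaf path contains more than $D$ forks, an irrelevant terminal can be found in polynomial time.*

*Proof.* Set
$$K=(d+s+1)(\ell+2),\qquad h=4s^2+2,\qquad \Lambda=2K(2\ell+4)^{s^2}(\ell+1)^{ds^2}+1,$$
and let $n=\Lambda^h$ and $D=n^{9\cdot2^{s^2}}$.

*Costs.* The empty set and the sets $V_t$ for the forks $t$ on the path form a chain. The difference of any two consecutive members contains a terminal. Number the equivalence classes of each member, and of $V(H)$, by $1,\dots,w$, allowing empty classes. States are then named by the same $s$ *labels* throughout the chain.

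For members $A\subseteq B$, define the *$Z$-cost*
$$c_Z^{A,B}(\sigma,\tau)=\alpha(H[\tau])-\alpha(H[\sigma])-\alpha_Z^{A,B}(\sigma,\tau).$$
Costs are nonnegative and monotone in $Z$. By (1), they compose by the $(\min,+)$ product. In particular, the relations formed by the label pairs of cost zero compose as binary relations.

Apply Simon's theorem to the zero-cost relations for $Z=\emptyset$. We obtain members $B_0\subset\dots\subset B_n$ and an idempotent relation $E$ that is the zero-cost relation from $B_i$ to $B_j$ for all $i<j$. They can be found by a longest-path computation for each idempotent. Call the sets $B_i\setminus B_{i-1}$ *blocks*. Each block contains a terminal. An *interval* is a run of consecutive blocks.

A *walk* assigns a label to each member of $\emptyset\subseteq B_0\subset\dots\subset B_n\subseteq V(H)$, ending with the state $V(H)$. Its $Z$-cost is the sum of the costs of its steps. By (1), the minimum $Z$-cost of a walk is $\operatorname{loss}(Z)$.

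Since $E$ is transitive, the labels $\sigma$ with $(\sigma,\sigma)\in E$ fall into classes of mutually related labels. Call these classes *phases*. A phase $\kappa$ *survives $Z$* in an interval if two labels of $\kappa$, possibly equal, have $Z$-cost zero across it. By transitivity, all intermediate labels on a corresponding zero-cost walk lie in $\kappa$.

*Choosing the terminal.* For $Q\subseteq X$ with $|Q|\le ds^2$, the *$Q$-type* of an interval consists of

- the set of label pairs of $N(Q)$-cost zero across it, and
- its matrix of $\emptyset$-costs, with entries capped at $\ell+1$.

There are at most $(2\ell+4)^{s^2}$ types for each $Q$.

Let $I_h$ be the interval of all $n$ blocks. Given $I_{j+1}$, cut it into $\Lambda$ intervals of equal length, called *siblings*. Choose a sibling $I_j$ that has, for every $Q$, at least $K$ siblings of the same $Q$-type on each side. At most $2K$ siblings fail for each $Q$ and each type, so such a choice exists. The interval $I_0$ is a single block. We claim that any terminal $v$ in it is irrelevant.

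Let $Z=N(Y)$ with $\operatorname{loss}(Z-v)\le\ell$, and let $S$ be a walk of minimum $(Z-v)$-cost.

*Steady blocks.* A block is *clean* if it is not $I_0$ and $S$ has $(Z-v)$-cost zero on it. Then $S$ also has $Z$-cost zero on it. A block is *steady* if it is clean and the labels of $S$ at its two ends lie in one phase.

At most $\ell+1$ blocks are not clean. Within a run of clean blocks, the starting label of a non-steady block never occurs again, by transitivity. So at most $\ell+1+s(\ell+2)<K$ blocks are not steady.

Fix $j<h$. By Observation 5, applied to each label pair, there is $Q\subseteq Y$ with $|Q|\le ds^2$ such that $N(Q)$ and $Z$ have the same zero-cost pairs across $I_j$. Among the siblings of the same $Q$-type as $I_j$, there is one $L_j$ to the left and one $R_j$ to the right consisting of steady blocks only. Let $\kappa_j$ and $\kappa'_j$ be the phases of $S$ on them.

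The phase $\kappa_j$ survives $Z$ in $L_j$, and hence survives $N(Q)$ there. It therefore survives $N(Q)$ in $I_j$, and so it survives $Z$ in $I_j$. The same holds for $\kappa_j'$.

There are $2s^2+1$ odd indices below $h$. Thus three of them, $a<b<e$, have the same pair of phases $(\kappa,\kappa')$. We use each for a different purpose.

1. Level $e$ gives partial walks $P$ and $P'$ across $I_e$ of $Z$-cost zero, with all labels in $\kappa$ and $\kappa'$, respectively. Note that $I_e$ contains $L_b$ and $R_b$.
2. Level $b$ gives $K$ blocks $p_1,\dots,p_K$ of $L_b$ and $K$ blocks $q_1,\dots,q_K$ of $R_b$.
3. Let $c\le\ell$ be the $(Z-v)$-cost of $S$ from the right end of $L_a$ to the left end of $R_a$. Moving within a phase has $\emptyset$-cost zero. Hence every pair in $\kappa\times\kappa'$ has $\emptyset$-cost at most $c$ across $I_{a+1}$. By equality of types, the same holds across $K$ siblings $J_1,\dots,J_K$ of $I_{a+1}$. These lie in $I_{a+2}\subseteq I_b$.

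*Many walks with disjoint mistakes.* Let $U_i$ be the set of vertices in $p_i$, $J_i$, and $q_i$. These sets are pairwise disjoint. Consider the walk that follows $S$, changes to $P$ across $p_i$, changes to $P'$ across $J_i$, and returns to $S$ across $q_i$.

From the start of $p_i$ to the end of $q_i$, its $(Z\setminus U_i)$-cost is at most $c$. On that range $S$ has $(Z-v)$-cost at least $c$. Outside the range the two costs agree. Therefore
$$\operatorname{loss}(Z\setminus U_i)\le\operatorname{loss}(Z-v)\qquad(i=1,\dots,K).$$
If $\operatorname{loss}(Z)>\operatorname{loss}(Z-v)$, then Lemma 7 with $U=V(H)$ gives $K\le d\operatorname{loss}(Z)\le d(\ell+1)$. This contradicts the choice of $K$. ∎

## 4 Irrelevant terminals in nested subtrees

Lemma 8 bounds the number of terminals if the layout is a caterpillar. A branching layout can still contain exponentially many. To handle it, we find subtrees that are protected from $X$ by their surroundings, and we show that a long nested sequence of them ends in irrelevant terminals.

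### 4.1 Finding shielded subtrees

**Definition 9.** A proper descendant $u$ of $t$ is *shielded in $t$* if the following holds for every $Y\subseteq X$, with $Z=N(Y)$. There is a set $M\subseteq Z\cap(V_t\setminus V_u)$ such that
$$\operatorname{loss}\big(C\cup M\cup(Z\cap V_u)\big)=\operatorname{loss}(C\cup M)\tag{4}$$
for every $C\subseteq V(H)\setminus V_t$ with $\operatorname{loss}(C\cup M)\le\ell$.

**Lemma 10.** *There is a number $m=\ell^{O(1)}$ such that, given $t$, one can mark in polynomial time at most $m$ nodes of its subtree, including $t$, with this property: every descendant $u$ of $t$ whose subtree has no marked node is shielded in $t$.*

*Proof.* Mark $t$. For each state $\tau$ of $V_t$ and each $Q\subseteq X$ with $|Q|\le ds$, proceed as follows.

First, use Lemma 6 to find $Z^*\subseteq N(Q)\cap\tau$ with $|Z^*|\le d(\ell+1)$ and
$$\operatorname{loss}_{H[\tau]}(Z^*)=\min\{\operatorname{loss}_{H[\tau]}(N(Q)),\ \ell+1\}.$$
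Mark the leaves in $Z^*$.

Second, if this value is at most $\ell$, fix a maximum independent set $J$ of $H[\tau]-N(Q)$. Call a node $x$ in the subtree of $t$ *deficient* if $|J\cap V_x|<\alpha(H[\sigma_{V_x}(J)])$. Mark the deficient nodes that have no deficient proper descendant. Their vertex sets are disjoint, so Observation 3 lets us enlarge $J$ inside each of them in turn without leaving $\tau$. Hence there are at most $\ell$ of them.

Now let $u$ have no marked node in its subtree, and let $Z=N(Y)$. By Observation 5, there is $Q\subseteq Y$ with $|Q|\le ds$ such that, for every state $\sigma$ of $V_u$, the set $N(Q)$ blocks $H[\sigma]$ whenever $Z$ does. Put $M=N(Q)\cap(V_t\setminus V_u)$.

Let $C$ be as in Definition 9. Take a maximum independent set $I$ of $H-C-M$, and put $\tau=\sigma_{V_t}(I)$. The set $Z^*$ chosen for $(\tau,Q)$ misses $V_u$. It thus lies in $M$, and $I$ avoids it. Together with Observation 3, this gives
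$$\operatorname{loss}_{H[\tau]}(Z^*)\le\alpha(H[\tau])-|I\cap V_t|\le\operatorname{loss}(C\cup M)\le\ell.$$
Consequently a set $J$ was chosen for $(\tau,Q)$, and $|J|\ge|I\cap V_t|$.

Put $\sigma=\sigma_{V_u}(J)$. Since $u$ is not deficient, $N(Q)$ does not block $H[\sigma]$. So neither does $Z$. Replace $J\cap V_u$ by a maximum independent set of $H[\sigma]$ that avoids $Z$, and substitute the result for $I\cap V_t$. By Observation 3, we obtain an independent set of size at least $|I|$ that avoids $C\cup M\cup(Z\cap V_u)$. This proves (4). ∎

Put $\Delta=m(D+1)^2=\ell^{O(1)}$.

**Lemma 11.** *Suppose that every root-to-leaf path has at most $D$ forks, and that $V_t$ contains $a>\Delta$ terminals. In polynomial time one can find a node $u$ shielded in $t$ such that $V_u$ contains at least $a/\Delta$ terminals. If the layout is tame, $u$ can be chosen simple.*

*Proof.* A downward path partitions the leaves below its first node. The parts are the subtrees hanging off the path and, if the path ends in a leaf, that leaf. At most $D+1$ parts contain a terminal, because the path has at most $D$ forks.

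Apply this to the paths from $t$ to the nodes marked in Lemma 10. The terminals of $V_t$ are covered by at most $m(D+1)$ parts, each a marked leaf or a subtree without marked nodes. One part has at least $a/(m(D+1))>1$ terminals, so it is such a subtree. Its root proves the first claim.

If the layout is tame, start at this root and move to a non-simple child for as long as there is one. All subtrees hanging off this path have simple roots and no marked nodes. One of them contains at least $a/\Delta$ terminals. ∎

### 4.2 Geometric decay

For the rest of this section, let $t_0,\dots,t_r$ be nodes such that $t_{j+1}$ is shielded in $t_j$. Suppose that a terminal $v\in V_{t_r}$ is *not* irrelevant. Thus there is a set $Z=N(Y)$ with
$$\operatorname{loss}(Z-v)\le\ell\qquad\text{and}\qquad\operatorname{loss}(Z)=\operatorname{loss}(Z-v)+1.$$
We will bound $r$.

Write $V_j=V_{t_j}$ and $W_j=V_j\setminus V_{j+1}$. Let $M_j\subseteq Z\cap W_j$ be the set from Definition 9. Every subset of $Z-v$ has loss at most $\ell$, so (4) applies at level $j$ to every $C\subseteq Z\setminus V_j$. Define
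$$g_j=\operatorname{loss}(Z)-\operatorname{loss}(Z\setminus V_j).$$
Then $1\le g_j\le\ell+1$ for all $j$.

**Lemma 12.** *For every $i\le r$ we have $r-i\le(d+1)\ln\big((d+1)g_i\big)$.*

*Proof.* Let $j<r$ and $C=Z\setminus V_j$. By (4),
$$\operatorname{loss}(Z\setminus W_j)\le\operatorname{loss}\big(C\cup M_j\cup(Z\cap V_{j+1})\big)=\operatorname{loss}(C\cup M_j)\le\operatorname{loss}(Z\setminus V_{j+1}).$$
So removing $W_j$ from $Z$ lowers the loss by at least $g_{j+1}$. Lemma 7, applied to $W_j,\dots,W_{r-1}\subseteq V_j$, gives $g_{j+1}+\dots+g_r\le dg_j$.

Put $\Gamma_j=g_j+\dots+g_r$. Then $\Gamma_j\le(d+1)g_j$ and $\Gamma_{j+1}\le\frac d{d+1}\Gamma_j$. Hence
$$1\le \Gamma_r\le\Big(\frac d{d+1}\Big)^{r-i}(d+1)g_i.$$
The claim follows from $\ln(1+1/d)\ge1/(d+1)$. ∎

### 4.3 Constant depth at simple nodes

Lemma 12 gives $r=O(\log\ell)$. The next two lemmas remove the dependence on $\ell$ when the nodes are simple.

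**Lemma 13.** *If $j\ge1$ and $t_j$ is narrow, then $g_j\le2w$.*

*Proof.* For any set $R$, the number $\alpha(H-R)$ lies between $\Sigma-w$ and $\Sigma$, where $\Sigma=\alpha(H[V_j]-R)+\alpha(H-V_j-R)$. Thus, for every $C$ disjoint from $V_j$, the difference
$$\operatorname{loss}\big(C\cup(Z\cap V_j)\big)-\operatorname{loss}(C)$$
is within $w$ of $\operatorname{loss}_{H[V_j]}(Z)$. For $C=M_{j-1}$ this difference is zero, by (4). For $C=Z\setminus V_j$ it is $g_j$. ∎

Across a split, $g_j$ need not be bounded. Instead we use that only two states matter and that $Z$ blocks at most one of them.

**Lemma 14.** *If $q\le r$ and $V_1,\dots,V_q$ are all splits, then $q\le d+1$.*

*Proof.* Let $F_j$ be the set of vertices of $V_j$ with a neighbor outside $V_j$. Call $V_j$ and $V_j\setminus F_j$ the *main states* at level $j$.

Let $U$ be $V(H)$ or a main state at a level $1\le i<j$. Then $U$ contains $V_j\setminus F_j$, and it contains all or none of $F_j$. Distinguishing whether an independent set meets $F_j$, we get for every set $R$ that
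$$\alpha(H[U]-R)=\max_\sigma\Big(\alpha\big(H[U]-V_j-N_H(\sigma)-R\big)+\alpha(H[\sigma]-R)\Big),\tag{5}$$
where $\sigma$ ranges over the main states at level $j$ contained in $U$.

At each level $j\ge1$ there is a main state $\rho_j$ such that $Z$ does not block $H[\rho_j]$. Otherwise, adding $Z\cap V_j$ to $R=M_{j-1}$ would lower every term of (5) for $U=V(H)$, contrary to (4).

Choose an inclusion-minimal set $C$ with
$$M_1\cup\dots\cup M_{q-1}\subseteq C\subseteq Z-v\qquad\text{and}\qquad\alpha(H-C-v)<\alpha(H-C).$$
The set $Z-v$ is a candidate, so $C$ exists. Put $a=\alpha(H-C)$.

For $1\le j<q$ there is a vertex $h_j\in(C\cap W_j)\setminus M_j$. Otherwise $C$ and $C+v$ would both lie between $(C\setminus V_j)\cup M_j$ and its union with $Z\cap V_{j+1}$. By (4), they would then have equal loss.

By minimality of $C$, deleting $v$ does not change $\alpha(H-(C-h_j))$. This number is at least $a$, while $\alpha(H-(C-h_j)-v)\le\alpha(H-C-v)+1=a$. Hence
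$$\alpha\big(H-(C-h_j)\big)=\alpha\big(H-(C-h_j)-v\big)=a.\tag{6}$$
So removing any one $h_j$ from $C+v$ lowers the loss by one. We show that removing all of them achieves no more. Put $C^*=(C+v)\setminus\{h_1,\dots,h_{q-1}\}$.

**Claim.** *For $1\le j\le q$ and each main state $\sigma$ at level $j$, we have $\alpha(H[\sigma]-C^*)\le\alpha(H[\sigma]-C)$.*

We use downward induction on $j$. For $j=q$, the claim follows from $C^*\cap V_q\supseteq C\cap V_q$.

Let $j<q$. For $\sigma=\rho_j$, both sides equal $\alpha(H[\rho_j])$. Let $\lambda$ attain the maximum in (5) for $U=V(H)$ and $R=C$. Deleting $v$ lowers this term, so $Z$ blocks $H[\lambda]$. Thus $\lambda$ is the other main state.

The sets $C^*$ and $C-h_j$ agree on $W_j$, and $C-h_j$ agrees with $C$ on $V_{j+1}$. By (5) at level $j+1$ with $U=\lambda$, and by the induction hypothesis,
$$\alpha(H[\lambda]-C^*)\le\alpha\big(H[\lambda]-(C-h_j)\big).$$
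The right side is at most $\alpha(H[\lambda]-C)$. Otherwise the term of $\lambda$ in (5) would give $\alpha(H-(C-h_j))>a$, contrary to (6). This proves the claim.

The claim at level $1$, together with (5), gives $\alpha(H-C^*)\le a$. Now apply Lemma 7 to the set $C+v$, with $U_j=\{h_j\}$ and $U=\{h_1,\dots,h_{q-1}\}$. It yields $q-1\le d$. ∎

## 5 Kernelization results

It remains to turn a bound on the number of terminals into a bound on the size of the instance.

**Lemma 15.** *Given an instance with $a$ terminals and a layout of bounded width, one can compute in polynomial time an equivalent instance of size $(a+\ell)^{O(1)}$.*

*Proof.* If $|V(H)|>2^\ell$, evaluate (3) by trying all $Y$, which takes polynomial time. If $a=0$, then $\alpha(G)=\alpha(H)+\alpha(G[X])$, and we output $G[X]$ with the adjusted budget. So assume $|V(H)|\le2^\ell$ and $a\ge1$. We may also assume $0\le k\le|V(G)|$.

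Call the root, the forks, the children of forks, and the terminal leaves *key nodes*. There are $O(a)$ of them. Store $G[X]$, the target $|V(G)|-k$, the tree formed by the key nodes, and the following data.

- For each terminal leaf, store its neighbors in $X$.
- For each fork, store the triples of states allowed in (2).
- Every other key node $t$ has a unique topmost key node $u$ properly below it, and $V_t\setminus V_u$ contains no terminal. Store the table $\alpha_\emptyset^{V_u,V_t}$.

All numbers have $O(\ell)$ bits, so the description has size $(a+\ell)^{O(1)}$. Given $Y\subseteq X$, formulas (1) and (2) compute $\alpha(H-N(Y))$ from the description alone. Deciding from the description whether $\alpha(G)\ge|V(G)|-k$ is therefore a problem in $\mathsf{NP}$.

Reduce this problem to Vertex Cover, and take the whole vertex set of the resulting graph as the modulator. This is allowed because the empty graph belongs to the hereditary class $\mathcal C$. ∎

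Both theorems use the same algorithm, with different values of an integer $r$. Instances with $\ell\le1$ are solved directly. Otherwise, compute a layout by Proposition 4 and repeat the following two steps for as long as one applies.

1. If a root-to-leaf path has more than $D$ forks, apply Reduction Rule 1 to the terminal found by Lemma 8.
2. Otherwise, if there are more than $\Delta^r$ terminals, let $t_0$ be the root and apply Lemma 11 repeatedly. This gives nodes $t_1,\dots,t_r$, each shielded in its predecessor, such that $V_{t_j}$ has more than $\Delta^{r-j}$ terminals. Apply Reduction Rule 1 to any terminal $v\in V_{t_r}$.

Each round takes polynomial time and removes one terminal. At the end at most $\Delta^r$ terminals remain, and Lemma 15 gives an instance of size $\ell^{O(r)}$. We only have to choose $r$ so that the terminal $v$ in step 2 is irrelevant.

*Proof of Theorem 2.* Take $r=\lfloor(d+1)\ln((d+1)(\ell+1))\rfloor+1$. If $v$ were not irrelevant, this value would contradict Lemma 12 with $i=0$, since $g_0\le\ell+1$. The kernel has size $\ell^{O(\log\ell)}$. ∎

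*Proof of Theorem 1.* Suppose that $\beta_{\mathcal C}\le d$. Use a tame layout and choose $t_1,\dots,t_r$ simple, where
$$r=d+3+\big\lceil(d+1)\ln\big(2w(d+1)\big)\big\rceil.$$
Assume that $v$ is not irrelevant. By Lemma 14, some $V_{t_i}$ with $1\le i\le d+2$ is not a split, so $t_i$ is narrow. Lemma 13 gives $g_i\le2w$. Lemma 12 then gives $r-i\le(d+1)\ln(2w(d+1))$, contradicting the choice of $r$. Since $r$ is a constant, the kernel has polynomial size.

For the converse we use [8, Theorem 1]. It states that if a class closed under disjoint union contains a graph with a minimal blocking set of size $b$, then for every $\varepsilon>0$ there is no kernel of size $O(|X|^{b-\varepsilon})$, unless $\mathsf{NP\subseteq coNP/poly}$. If $\beta_{\mathcal C}=\infty$, this excludes every polynomial. ∎

## 6 Conclusion

Bounded minimal blocking set size characterizes polynomial kernels for Vertex Cover on the hereditary, union-closed classes of Theorem 1. On all hereditary classes of bounded clique-width it gives quasi-polynomial kernels. In both results the bound on blocking sets directly shrinks the inside of the components of $G-X$. The exponents are very large, and we have not tried to optimize them.

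The gap between the two theorems lies in one place. Lemma 14 uses that a split has at most one blocked main state. A constant bound on the length of shielded sequences in the presence of several blocked states would make the kernel of Theorem 2 polynomial, with no change to the algorithm.

For arbitrary hereditary classes further ideas are needed. They include the bipartite graphs, which have unbounded clique-width, and the known kernels for that case rely on matroid methods.

## References

1. M. Bougeret, E. Brandwein, I. Sau. Kernelization dichotomies for hitting minors under structural parameterizations. STACS 2026. arXiv:2512.13210.
2. M. Bougeret, B. M. P. Jansen, I. Sau. Bridge-depth characterizes which minor-closed structural parameterizations of Vertex Cover admit a polynomial kernel. *SIAM J. Discrete Math.*, 2022. arXiv:2004.12865.
3. M. Bougeret, I. Sau. How much does a treedepth modulator help to obtain polynomial kernels beyond sparse graphs? *Algorithmica*, 2019.
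4. B.-M. Bui-Xuan, J. A. Telle, M. Vatshelle. Boolean-width of graphs. *Theoret. Comput. Sci.*, 2011.
5. W. H. Cunningham. Decomposition of directed graphs. *SIAM J. Algebraic Discrete Methods*, 1982.
6. R. Ganian. Thread graphs, linear rank-width and their algorithmic applications. IWOCA 2010.
7. A. Ghazy, J. Greilhuber, T. A. Hartmann. Exploring minimal blocking sets for kernelization lower bounds for $\mathcal F$-Minor Deletion. IPEC 2026. arXiv:2610.18719.
8. E.-M. C. Hols, S. Kratsch, A. Pieterse. Elimination distances, blocking sets, and kernels for Vertex Cover. *SIAM J. Discrete Math.*, 2022. Theorem numbering as in arXiv:1905.03631.
9. J. Jeong, E. J. Kim, S. Oum. The "art of trellis decoding" is fixed-parameter tractable. *IEEE Trans. Inform. Theory*, 2017.
10. B. M. P. Jansen, H. L. Bodlaender. Vertex Cover kernelization revisited. *Theory Comput. Syst.*, 2013.
11. T. Koana, S. Kumabe. A deterministic polynomial kernel for Odd Cycle Transversal. arXiv:2609.29141, 2026.
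12. S. Kratsch, M. Wahlström. Representative sets and irrelevant vertices: new tools for kernelization. *J. ACM*, 2020.
13. S. Oum, P. Seymour. Approximating clique-width and branch-width. *J. Combin. Theory Ser. B*, 2006.
14. S. H. Sæther, J. A. Telle. Between treewidth and clique-width. *Algorithmica*, 2016.
15. I. Simon. Factorization forests of finite height. *Theoret. Comput. Sci.*, 1990.
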